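\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\DynFO}{\textsc{DynFO}}
\newcommand{\BIT}{\mathrm{BIT}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\Sus}{\mathrm{Sus}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Link}{\mathrm{Link}}

\title{Binary Auxiliary Relations for Directed Reachability\\ within Polylogarithmic Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reachability in directed graphs can be maintained by first-order update formulas, but the arity of the auxiliary relations needed for this is unknown. Unary relations do not suffice, and binary programs are known for acyclic and for undirected graphs.

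This paper determines the arity for arbitrary directed graphs as long as they stay close to the initial graph. We give a program with binary auxiliary relations and polynomial-time initialization whose answer is correct whenever the current graph differs from the initial one in the outgoing edges of polylogarithmically many nodes. There is no bound on the length of the modification sequence. Unary relations fail already for two nodes, so in this regime the arity is exactly two. Whether binary relations suffice without the restriction remains open.
\end{abstract}

\section{Introduction}

A dynamic program in the sense of Patnaik and Immerman \cite{PI97} keeps a query result up to date while tuples are inserted into and deleted from a database. It stores auxiliary relations and redefines them after each modification by first-order formulas. The queries that can be maintained in this way form the class \DynFO. The basic measure of the space used by such a program is the \emph{arity} of its auxiliary relations. With arity two, it has a constant number of bits for each pair of elements, no more than a graph itself needs.

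Dong and Su began the study of this measure for the Reachability query. They showed that binary relations suffice for acyclic graphs \cite{DS95} and for undirected graphs, and that unary relations do not suffice \cite{DS98}. General directed graphs were handled only much later, by Datta, Kulkarni, Mukherjee, Schwentick and Zeume \cite{DKMSZ18}. Their program reduces Reachability to matrix rank and keeps a matrix for each of polynomially many primes, so its arity is larger. The arity that directed Reachability really needs is unknown.

The lower bound for unary relations has a simple form. One fixes a suitable graph, grants the program arbitrary auxiliary relations for it, applies a few modifications, and uses the locality of first-order logic. It is natural to ask whether an argument of this form can also rule out binary relations. There is some reason to expect so. The transitive closure of a strongly connected graph says nothing about what remains after a deletion, and the algebraic methods store many bits for each pair of nodes. Even the randomized oracle for edge failures of van den Brand and Saranurak \cite{vdBS19} keeps an $n\times n$ matrix over a field of polynomial size.

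We show that the answer is negative, by a wide margin. For every $c$ there is a binary program with polynomial-time initialization that reports the correct transitive closure whenever at most $(\log n)^c$ nodes have other outgoing edges than in the initial graph (Theorem~\ref{thm:main}). The initial graph is arbitrary. The modification sequence may be arbitrarily long and may pass through arbitrary graphs. We are not aware of an earlier binary program for general directed graphs even for a fixed number $t\ge 2$ of deletions.

The result falls short of placing Reachability in binary \DynFO, because the program gives no guarantee for graphs far from the initial one. It settles the arity question in the regime in which the known lower bound is proved, and it shows that a lower bound for binary relations must leave this regime. Table~\ref{tab:results} gives an overview.

\begin{table}[t]
\centering
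\begin{tabular}{l|l|l}
Graphs & Modifications & Arity\\ \hline
acyclic & unrestricted & $2$ \cite{DS95,DS98}\\
undirected & unrestricted & $2$ \cite{DS98}\\
directed & within polylogarithmic distance & $2$ (this paper)\\
directed & unrestricted & finite \cite{DKMSZ18}, exact value open
\end{tabular}
\caption{The arity of auxiliary relations needed for Reachability.}
\label{tab:results}
\end{table}

The program uses no algebra. It rests on a hierarchy of node sets that stay strongly connected, up to few exceptions, when few nodes are removed. Hierarchies of this kind were used for connectivity under failures in undirected graphs by P\u{a}tra\c{s}cu and Thorup \cite{PT07} and by Long and Saranurak \cite{LS22}. Directed versions appear in work on maximum flow \cite{BBST24}, on fault-tolerant strong connectivity preservers \cite{HSW25}, and on reductions to acyclic graphs \cite{HJS26}. We construct ours by the region growing method of Leighton and Rao \cite{LR99}. The hierarchy induces an order of the nodes that is similar to a weak topological order in the sense of Bourdoncle \cite{Bou93}. Our contribution is to show that the technique of Dong and Su for acyclic graphs extends to this order, that the tables required for this fit into $O(n^2)$ bits, and that the exceptions can be handled by a single first-order formula.

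\paragraph{Outline}
Section~\ref{sec:prelim} collects notation and facts about first-order logic, and Section~\ref{sec:setting} defines dynamic programs. Section~\ref{sec:reach} states the results. It then constructs the hierarchy (Subsection~\ref{sec:hierarchy}), treats the part of the graph that modifications do not affect (Subsection~\ref{sec:unaffected}), and assembles the program (Subsection~\ref{sec:program}). Section~\ref{sec:conclusion} discusses what is left open.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and directed. Throughout, $n$ is the number of nodes of the input graph and $\lambda=\lfloor\log_2 n\rfloor+1$. A path may repeat nodes and may have length $0$. The \emph{closure} of a graph is the set of all pairs $(x,y)$ such that there is a path from $x$ to $y$. A \emph{component} is a strongly connected component. By $G-S$ we denote the graph obtained from $G$ by removing the nodes in $S$.

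A linear order identifies the domain with $\{1,\dots,n\}$. The binary relation $\BIT(x,i)$ says that the $i$-th bit of $x$ is one. First-order logic with $<$ and $\BIT$ defines addition and multiplication \cite{Imm99}. It can also count up to any fixed power of $\lambda$: for every $d$ and every formula $\varphi(x,\vec y)$ there is a formula that defines the number of $x$ satisfying $\varphi(x,\vec y)$, provided that this number is at most $\lambda^d$ \cite{DLM07}.

The following lemma is a standard application of the technique of Nepomnja\v{s}\v{c}i\u{\i} \cite{Nep70}; see \cite{DKMTVZ20} for its use in dynamic complexity.

\begin{lemma}\label{lem:small}
For every $d$ there is a first-order formula over $<$, $\BIT$, a unary relation $O$ and a binary relation $H\subseteq O^2$ that defines the closure of the graph $(O,H)$ whenever $|O|\le\lambda^d$.
\end{lemma}

\begin{proof}
Domains of bounded size can be treated directly, so let $n$ be large. By counting, the rank of an element in $O$ is definable. A rank has $O(\log\lambda)$ bits. Hence one domain element can encode a sequence of at least $\sqrt\lambda+1$ ranks, which can be read off with $\BIT$. Quantifying such a sequence turns a formula for ``distance at most $s$'' into a formula for ``distance at most $s'$'' with $s'\ge s\sqrt\lambda$. Start with $s=1$ and repeat this $2d$ times.
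\end{proof}

\section{The dynamic complexity setting}\label{sec:setting}

The input is a graph $(V,E)$ with a fixed node set. A \emph{modification} inserts or deletes one edge. We write $\alpha(G)$ for the graph obtained from $G$ by a sequence $\alpha$ of modifications.

\begin{definition}[Dynamic program]
A \emph{dynamic program} has a finite schema of auxiliary relations, one of which is the \emph{query relation}. Its \emph{initialization} maps each initial graph to a tuple of auxiliary relations over $V$. For each auxiliary relation $A$ and each of the two kinds of modification, it has a first-order \emph{update formula} $\varphi(u,v;\vec x)$. When the edge $(u,v)$ is modified, $A$ is replaced by the set of all $\vec x$ for which this formula holds in the old \emph{state}, which consists of the graph and the auxiliary relations.
\end{definition}

A program is \emph{binary} (\emph{unary}) if all its auxiliary relations have arity at most two (one). This includes the query relation and any order or arithmetic that the program uses. It is \emph{history independent} if its state after $\alpha$ depends only on the initial graph $G$ and on $\alpha(G)$, compare \cite{PI97,DS97}.

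\begin{definition}[Radius]
The \emph{distance} of two graphs on the same nodes is the number of nodes whose sets of outgoing edges differ in the two graphs. A program maintains a query \emph{within radius} $r(n)$ if the following holds for every initial graph $G$ with $n$ nodes and every modification sequence $\alpha$. If $\alpha(G)$ has distance at most $r(n)$ from $G$, then the query relation after $\alpha$ is the result of the query on $\alpha(G)$.
\end{definition}

In particular, such a program is correct for all sequences of at most $r(n)$ modifications. The Reachability query maps a graph to its closure. Its Boolean version, $s$-$t$-Reachability, asks for a path between two designated nodes.

The next example recalls the idea behind the program of Dong and Su \cite{DS95} and shows why cycles are an obstacle.

\begin{example}\label{ex:dag}
Let $G$ be acyclic, with closure $T$ and a topological order $<$, and let $x<f<y$. A path from $x$ to $y$ that avoids $f$ has an edge that jumps over $f$. So such a path exists if and only if
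\[
\exists u\exists v\,\big(u<f<v\wedge T(x,u)\wedge E(u,v)\wedge T(v,y)\big).
\]
For pairs on the same side of $f$, removing $f$ changes nothing.

Now take an arbitrary graph $G_0$ and add some \emph{hubs}, each with edges to and from all nodes. The closure is the full relation. If there are few hubs, they can all be removed, and the program must have prepared the closure of $G_0$ in advance. If there are many, the graph stays strongly connected. In a general graph both situations can occur, in many places and nested into each other.
\end{example}

\section{The Reachability Problem}\label{sec:reach}

We start with the lower bound, which is essentially due to Dong and Su \cite{DS98}. We include the short proof to show that it needs only radius two.

\begin{proposition}\label{prop:unary}
No unary program maintains $s$-$t$-Reachability within radius $2$, whatever its initialization.
\end{proposition}

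\begin{proof}
Consider a unary program, started on a path $s=v_1,\dots,v_n=t$. By composing update formulas we obtain a formula $\psi(a,a',b,b')$ over the initial state that says whether the program accepts after deleting $(a,a')$, deleting $(b,b')$ and inserting $(a,b')$. By Gaifman locality \cite{Lib04} there is an $r$, independent of $n$, such that $\psi$ does not distinguish tuples with isomorphic $r$-neighborhoods.

For large $n$ there are $i<j$ such that the segments $v_{i-r},\dots,v_{i+r+1}$ and $v_{j-r},\dots,v_{j+r+1}$ are disjoint and non-adjacent, avoid $s$ and $t$, and carry the same unary relations. Then $\psi$ agrees on $(v_i,v_{i+1},v_j,v_{j+1})$ and $(v_j,v_{j+1},v_i,v_{i+1})$. Both tuples lead to graphs at distance $2$ from the path, but $t$ is reachable from $s$ only in the first one.
\end{proof}

Our main result is that binary relations suffice for a much larger radius.

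\begin{theorem}\label{thm:main}
For every $c\in\mathbb N$ there is a binary, history independent program with polynomial-time initialization that maintains Reachability within radius $(\log_2 n)^c$.
\end{theorem}

The rest of this section proves Theorem~\ref{thm:main}. We fix the initial graph $G=(V,E_0)$ and let $k=\lambda^c$. The initialization decomposes $G$ into nested clusters, each with a set of \emph{heads} that play the role of the hubs in Example~\ref{ex:dag}. Let $F$ be the set of nodes whose outgoing edges currently differ from those in $G$. The program sets aside the heads of all clusters that meet $F$. The remaining graph behaves like an acyclic graph, and its closure can be maintained for every $F$. If $|F|\le k$, the heads that were set aside fall into polylogarithmically many strongly connected groups, and Lemma~\ref{lem:small} allows us to put them back.

\subsection{A hierarchy of well-connected sets}\label{sec:hierarchy}

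We use the parameters
\[
q=4\lambda^3,\qquad \Delta=16\lambda q,\qquad \phi=8/\Delta,\qquad r_0=(\lambda+1)\Delta,\qquad K=2r_0+\Delta .
\]
Note that $K=O(\lambda^5)$ and $\phi\le 1/2$.

Let $H$ be a strongly connected graph with at most $n$ nodes, and let $Y$ be a set of $m\ge1$ of its nodes, called \emph{terminals}. A \emph{routing} assigns to each pair $(x,y)\in Y^2$ a random path $P_{xy}$ from $x$ to $y$ in $H$. The \emph{load} of a node $v$ is $\sum_{x,y}\Pr[v\in P_{xy}]$. We call $Y$ \emph{routable} in $H$ if there is a routing in which every load is at most $Km$. The empty set counts as routable.

A \emph{cut} is a partition $(A,S,B)$ of the nodes of $H$ with no edge from $A$ to $B$. Let $a=|Y\cap(A\cup S)|$ and $b=|Y\cap(B\cup S)|$. The cut is \emph{sparse} if $\min(a,b)\ge1$ and $|S|\le\phi\min(a,b)$.

The following lemma is a version of the theorem of Leighton and Rao \cite{LR99}. We give a proof since we need it for directed graphs, node capacities and a subset of terminals.

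\begin{lemma}\label{lem:flowcut}
In polynomial time one can find either a routing with all loads at most $Km$, or a sparse cut.
\end{lemma}

\begin{proof}
Minimizing the maximal load is a multicommodity flow problem, and hence a linear program of polynomial size. Suppose that its optimum exceeds $Km$. For node weights $\ell\ge0$ let $d(x,y)$ be the least weight of a path from $x$ to $y$, where both end nodes are counted. By duality we obtain weights with
\begin{equation}\label{eq:dual}
\sum_v\ell(v)=m\qquad\text{and}\qquad\sum_{x,y\in Y}d(x,y)>Km^2 .
\end{equation}

We use cuts defined by balls. Let $H'$ be an induced subgraph of $H$ with distance function $d'$, let $z$ be a terminal in $H'$, and let $r\ge0$. Put
\[
A_r=\{v\mid d'(z,v)\le r\},\qquad S_r=\{v\mid d'(z,v)-\ell(v)\le r<d'(z,v)\},
\]
and let $B_r$ contain the other nodes of $H'$. There is no edge from $A_r$ to $B_r$, and $z\in A_r\cup S_r$. A node $v$ that is reachable from $z$ belongs to $S_r$ for all $r$ in an interval of length $\ell(v)$, and for no other $r$.

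Call a terminal $z$ \emph{out-small} if fewer than $m/4$ terminals $v$ satisfy $d(z,v)-\ell(v)\le r_0$. Call it \emph{in-small} if it is out-small after reversing all edges. A sparse cut $(A,S,B)$ of the reversed graph yields the sparse cut $(B,S,A)$ of $H$, so we may reverse the edges whenever this is convenient.

\emph{Case 1: some terminal $z$ is neither out-small nor in-small.} Consider the balls around $z$ in $H'=H$, and let $b_r=|Y\cap(B_r\cup S_r)|$. This is the number of terminals $v$ with $d(z,v)>r$. For $r\ge r_0$ the set $A_r\cup S_r$ contains at least $m/4\ge b_r/4$ terminals. So if none of these cuts is sparse, then $|S_r|\ge\phi b_r/4$ for all $r\ge r_0$, and therefore
\[
\sum_{v\in Y}d(z,v)=\int_0^\infty b_r\,dr\le mr_0+\frac4\phi\int_0^\infty|S_r|\,dr=m\Big(r_0+\frac\Delta2\Big).
\]
If no ball around $z$ in the reversed graph gives a sparse cut either, the same bound holds for $\sum_{v\in Y}d(v,z)$. As $d(x,y)\le d(x,z)+d(z,y)$, we then get $\sum_{x,y}d(x,y)\le m^2(2r_0+\Delta)=Km^2$. This contradicts \eqref{eq:dual}.

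\emph{Case 2: every terminal is out-small or in-small.} We may assume that at least $m/2$ terminals are out-small. Starting with $H'=H$, we repeat the following step as long as fewer than $m/4$ terminals have been removed. Choose an out-small terminal $z$ in $H'$, and consider the non-decreasing function
\[
\mu(r)=|Y\cap(A_r\cup S_r)|+\int_0^r|S_t|\,dt .
\]
It satisfies $1\le\mu(r)\le|Y\cap(A_r\cup S_r)|+\ell(A_r\cup S_r)\le 2m<2^{\lambda+1}$. Hence $\mu((j+1)\Delta)\le2\mu(j\Delta)$ for some $j\in\{0,\dots,\lambda\}$. The integral of $|S_t|$ over $[j\Delta,(j+1)\Delta]$ is then at most $\mu(j\Delta)$. So this interval contains an $r\le r_0$ with $|S_r|\le\mu(r)/\Delta$. We remove $A_r\cup S_r$ from $H'$. This removes $z$, and it removes fewer than $m/4$ terminals, because $d'\ge d$ and $z$ is out-small.

Let $A$ and $S$ be the unions of the removed sets $A_r$ and $S_r$, respectively, and let $B$ be the set of nodes left at the end. Then $(A,S,B)$ is a cut, and $A\cup S$ contains at least $m/4$ and fewer than $m/2$ terminals. The removed sets are disjoint, so the chosen values $\mu(r)$ add up to at most $2m$. Thus $|S|\le2m/\Delta=\phi m/4$, and the cut is sparse.

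For each center $z$, the partition $(A_r,S_r,B_r)$ changes at no more than $2n$ values of $r$. So both cases can be carried out in polynomial time.
\end{proof}

Removing sparse cuts as long as possible gives one level of the hierarchy.

\begin{lemma}\label{lem:level}
For every $X\subseteq V$ one can compute in polynomial time a set $X'\subseteq V$ with $|X'|\le|X|/q$ such that $X\cap D$ is routable in $D$ for every component $D$ of $G-X'$. The routings can be computed as well.
\end{lemma}

\begin{proof}
Start with $X'=\emptyset$. As long as Lemma~\ref{lem:flowcut} returns a sparse cut $(A,S,B)$ for some component $D$ of $G-X'$ with terminals $Y=X\cap D$, add $S$ to $X'$.

Since $\phi\le1/2$, we have $|Y\cap A|\ge a-|S|\ge a/2$, and likewise $|Y\cap B|\ge b/2$. So both sides contain terminals, and $|S|\le2\phi\min(|Y\cap A|,|Y\cap B|)$. We charge $2\phi$ to each terminal on the side with fewer terminals. Every component of $D-S$ lies within $A$ or within $B$. Hence the process terminates after at most $n$ steps, and whenever a terminal is charged, the number of terminals in its component drops to at most one half. No terminal is charged more than $\lambda$ times, so $|X'|\le2\phi\lambda|X|=|X|/q$.
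\end{proof}

Let $X_1=V$, and let $X_{i+1}$ be the set obtained from $X_i$ by Lemma~\ref{lem:level}. Then $|X_{i+1}|\le n/q^i$, and so $X_{\lambda+1}=\emptyset$. The sets $X_i$ need not be nested. The \emph{level} $\lev(v)$ of a node is the largest $i$ with $v\in X_i$. Let $Z$ be the set of nodes of level at least $2$. Then
\begin{equation}\label{eq:Z}
|Z|\le 2n/q=n/(2\lambda^3).
\end{equation}

Let $G_i$ be the subgraph of $G$ induced by the nodes of level at most $i$. For $1\le i\le\lambda$, an \emph{$i$-cluster} is a component of $G_i$, and its \emph{heads} are its nodes of level exactly $i$. Any two clusters are nested or disjoint, and each node lies in at most one $i$-cluster for each $i$. Every node $v$ is a head of exactly one $\lev(v)$-cluster, which we denote by $\cl(v)$. We write $v\sim v'$ if $\lev(v)=\lev(v')$ and $\cl(v)=\cl(v')$.

The routings show that removing few nodes can separate only few heads from their cluster. More importantly, these heads can be looked up for each removed node separately.

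\begin{lemma}\label{lem:suspects}
One can compute in polynomial time a set $\Sus(v)$ of at most $4Kk\lambda$ \emph{suspects} for each node $v$, with the following property. Let $|F|\le k$ and $\Sus(F)=\bigcup_{f\in F}\Sus(f)$. If $x\sim x'$ and $x,x'\notin\Sus(F)$, then $G-F$ contains a path from $x$ to $x'$.
\end{lemma}

\begin{proof}
Fix $i\le\lambda$ and a component $D$ of $G-X_{i+1}$ such that $Y=X_i\cap D$ has $m\ge1$ elements. Take the routing from Lemma~\ref{lem:level}. For $x\in Y$ and $v\in D$ let
\[
p_x(v)=\frac1m\sum_{y\in Y}\big(\Pr[v\in P_{xy}]+\Pr[v\in P_{yx}]\big).
\]
Then $\sum_{x\in Y}p_x(v)\le2K$. We put $x$ into $\Sus(v)$ if $p_x(v)\ge1/(2k)$. For each $i$, this adds at most $4Kk$ nodes to $\Sus(v)$.

Now let $x\sim x'$ be nodes of level $i$ outside $\Sus(F)$. As $G_i$ is a subgraph of $G-X_{i+1}$, both belong to the same set $Y=X_i\cap D$. We have $\sum_{f\in F\cap D}p_x(f)<1/2$. Call $y\in Y$ \emph{lost} for $x$ if $G-F$ has no path from $x$ to $y$ or no path from $y$ to $x$. In this case $P_{xy}$ or $P_{yx}$ meets $F$ with probability $1$, so $y$ contributes at least $1/m$ to the sum. Hence fewer than $m/2$ terminals are lost for $x$. The same holds for $x'$. Some terminal is lost for neither, and there is a path from $x$ to $x'$ through it.
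\end{proof}

\subsection{Reachability outside the affected clusters}\label{sec:unaffected}

We order the nodes as follows. The $\lambda$-clusters, which are the components of $G$, are listed in topological order. Within an $i$-cluster, we first list the heads and then the $(i-1)$-clusters contained in it, in topological order. Each of these is ordered in the same way. From now on the nodes are identified with their positions $1,\dots,n$ in this order. Every cluster is an interval, and we write $\cl(v)=[\lo(v),\hi(v)]$.

The order is topological up to the extent of the clusters.

\begin{lemma}\label{lem:edge}
Every edge $(u,v)$ of $G$ satisfies $\lo(u)\le\hi(v)$.
\end{lemma}

\begin{proof}
This is clear if $\cl(u)$ and $\cl(v)$ intersect, so let them be disjoint. Let $i$ be minimal such that $u$ and $v$ lie in a common $i$-cluster, and let $i=\lambda+1$ if there is none. Neither node has level $i$, since its cluster would then contain the cluster of the other. So $u$ and $v$ lie in different $(i-1)$-clusters, which contain $\cl(u)$ and $\cl(v)$, respectively. These two clusters were listed in topological order, and therefore $\hi(u)<\lo(v)$.
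\end{proof}

For $0\le p<p'\le n+1$ we define the \emph{window}
\[
W(p,p')=\{v\mid p<\lo(v)\text{ and }\hi(v)<p'\}.
\]
The program has to know the closure of the subgraph of $G$ induced by each window. A priori this is a relation with four arguments. The next lemma allows us to compress it.

The \emph{span} of a path $P$ in $G$ is the pair $(\min_{v\in P}\lo(v),\max_{v\in P}\hi(v))$. A path with span $(a,b)$ lies in $W(p,p')$ if and only if $p<a$ and $b<p'$. Let $\Span(x,y)$ be the set of spans of all paths from $x$ to $y$.

\begin{lemma}\label{lem:span}
Let $P$ be a path from $x$ to $y$ in $G$ with span $(a,b)$.
\begin{enumerate}[label=(\alph*)]
\item The node $a$ is the left end of a cluster that contains $x$, and $b$ is the right end of a cluster that contains $y$. In particular, $|\Span(x,y)|\le\lambda^2$.
\item If $P$ avoids $Z$, then $(a,b)=(\lo(x),\hi(y))$.
\end{enumerate}
\end{lemma}

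\begin{proof}
(a) Let $v$ be the first node on $P$ with $\lo(v)=a$. Going backwards from $v$, we show that $\cl(u)\subseteq\cl(v)$ for all earlier nodes $u$. Let $u'$ be the successor of $u$ on $P$, and assume $\cl(u')\subseteq\cl(v)$. By the choice of $v$ and by Lemma~\ref{lem:edge},
\[
\lo(v)<\lo(u)\le\hi(u')\le\hi(v).
\]
So $\cl(u)$ meets $\cl(v)$ but does not contain it, which implies $\cl(u)\subseteq\cl(v)$. It follows that $x\in\cl(v)$. The claim about $b$ is symmetric: take the last node $v$ on $P$ with $\hi(v)=b$ and go forwards.

(b) For all nodes $v$ on $P$, the set $\cl(v)$ is a $1$-cluster. Distinct $1$-clusters are disjoint intervals. By Lemma~\ref{lem:edge}, the path visits them from left to right.
\end{proof}

By part (a), polylogarithmically many bits per pair of nodes describe all windows. By part (b), we need to spend these bits only on the few pairs that involve $Z$.

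\begin{lemma}\label{lem:windows}
There is a fixed schema of binary relations, computable from $G$ in polynomial time, over which a fixed first-order formula expresses that $G$ has a path from $x$ to $y$ inside $W(p,p')$.\footnote{The boundary values $p=0$ and $p'=n+1$ are not domain elements. They are handled by the obvious case distinctions.}
\end{lemma}

\begin{proof}
We store $<$, $\BIT$, the graphs of the functions $\lo$ and $\hi$, the set $Z$, and the closure $T_1$ of $G_1=G-Z$. We also store $\Span(x,z)$ and $\Span(z,x)$ for all $x\in V$ and $z\in Z$. These sets can be computed by a search through all triples consisting of a node and a span.

By Lemma~\ref{lem:span}(a), each of these sets fits into a record of $M=2\lambda^3$ bits, with $\lambda^2$ slots for two $\lambda$-bit numbers each. Unused slots are filled with zeros. Let $z$ be the $j$-th element of $Z$. We write the record of $\Span(x,z)$ into row $x$ of an $n\times n$ Boolean matrix, in the columns $(j-1)M+1,\dots,jM$. This is possible since $|Z|M\le n$ by \eqref{eq:Z}. A second matrix holds the sets $\Span(z,x)$, and a further binary relation maps $z$ to $j$. Using arithmetic and $\BIT$, a first-order formula can test whether a pair $(a,b)$ occurs in a record.

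A path from $x$ to $y$ either avoids $Z$ or can be split at a node of $Z$. By Lemma~\ref{lem:span}(b), there is such a path inside $W(p,p')$ if and only if one of the following conditions holds.
\begin{itemize}
\item We have $T_1(x,y)$, $p<\lo(x)$ and $\hi(y)<p'$.
\item For some $z\in Z$, each of the sets $\Span(x,z)$ and $\Span(z,y)$ contains a pair $(a,b)$ with $p<a$ and $b<p'$.\qedhere
\end{itemize}
\end{proof}

For a set $F\subseteq V$, we call a node $v$ \emph{affected} if $\cl(v)$ meets $F$. Let $U(F)$ be the set of affected nodes, and let $R_F$ be the closure of $G-U(F)$. Note that $F\subseteq U(F)$, and that $U(F)$ is definable from $F$, $\lo$ and $\hi$.

We can now carry over the argument of Example~\ref{ex:dag}. The size of $F$ plays no role here.

\begin{lemma}\label{lem:update}
Let $F\subseteq V$, $f\notin F$ and $F'=F\cup\{f\}$. Each of the relations $R_F$ and $R_{F'}$ is definable from the other by a fixed first-order formula that also uses $F$, $f$, $E_0$ and the relations from Lemma~\ref{lem:windows}.
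\end{lemma}

\begin{proof}
Let $p$ and $p'$ be the nearest elements of $F\cup\{0,n+1\}$ to the left and to the right of $f$. Put
\[
V_{\mathrm{left}}=\{v\notin U(F)\mid\hi(v)<p\},\qquad V_{\mathrm{right}}=\{v\notin U(F)\mid\lo(v)>p'\}.
\]
Since clusters are intervals, we have the partitions
\begin{align*}
V\setminus U(F)&=V_{\mathrm{left}}\cup W(p,p')\cup V_{\mathrm{right}},\\
V\setminus U(F')&=V_{\mathrm{left}}\cup W(p,f)\cup W(f,p')\cup V_{\mathrm{right}}.
\end{align*}
In both partitions, if $v$ lies in an earlier part than $u$, then $\hi(v)<\lo(u)$. By Lemma~\ref{lem:edge}, no edge leads from a later part to an earlier one.

In particular, a path in $G-U(F)$ or in $G-U(F')$ between two nodes of $V_{\mathrm{left}}$ stays in $V_{\mathrm{left}}$. So the restrictions of $R_F$ and of $R_{F'}$ to $V_{\mathrm{left}}$ both equal the closure of the subgraph induced by $V_{\mathrm{left}}$. The same holds for $V_{\mathrm{right}}$. The closures of the windows are definable by Lemma~\ref{lem:windows}. Thus, given either $R_F$ or $R_{F'}$, we can define the closure of every part of both partitions.

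Every path in $G-U(F)$ or $G-U(F')$ consists of at most four pieces, each within one part, joined by at most three edges. Its existence is therefore expressed by a fixed existential formula over these closures and $E_0$.
\end{proof}

\subsection{The dynamic program}\label{sec:program}

It remains to put the affected nodes back. There can be many of them, but Lemma~\ref{lem:suspects} lets us replace them by few representatives.

\begin{lemma}\label{lem:query}
There is a first-order formula, depending only on $c$, with the following property. Let $|F|\le k$, and let $G'=(V,E)$ be a graph with $G'-F=G-F$. Then the formula defines the closure of $G'$ from $E$, $F$, $R_F$, $<$, $\BIT$, $\lo$, $\hi$, $\sim$ and the relation $\{(v,x)\mid x\in\Sus(v)\}$.
\end{lemma}

\begin{proof}
Let $U=U(F)$. Since $F\subseteq U$, we have $G'-U=G-U$. Hence the formula
\[
\Link(x,y)\;=\;x=y\;\vee\;E(x,y)\;\vee\;\exists x'\exists y'\big(E(x,x')\wedge R_F(x',y')\wedge E(y',y)\big)
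\]
says that $G'$ has a path from $x$ to $y$ without inner nodes in $U$.

The set $U$ is a union of $\sim$-classes. Each of them is the set of heads of an $i$-cluster that contains a node of $F$, for some $i$. So there are at most $k\lambda$ such classes. For $v\in U$ we define a representative $\rep(v)\in U$. If $v\in\Sus(F)$, then $\rep(v)=v$. Otherwise, $\rep(v)$ is the smallest node in the $\sim$-class of $v$ that is not in $\Sus(F)$. This function is first-order definable. By Lemma~\ref{lem:suspects}, and since $G-F$ is a subgraph of $G'$, the nodes $v$ and $\rep(v)$ reach each other in $G'$.

Let $O=\rep(U)$. Then
\[
|O|\le|\Sus(F)|+k\lambda\le4Kk^2\lambda+k\lambda=O(\lambda^{2c+6}),
\]
so $|O|\le\lambda^d$ for some $d$ that depends only on $c$. Let
\[
H=\{(\rep(u),\rep(v))\mid u,v\in U\text{ and }\Link(u,v)\}.
\]
By Lemma~\ref{lem:small}, the closure $H^*$ of $(O,H)$ is first-order definable. We claim that the closure of $G'$ is defined by
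\[
\Link(x,y)\;\vee\;\exists u,v\in U\,\big(\Link(x,u)\wedge H^*(\rep(u),\rep(v))\wedge\Link(v,y)\big).
\]

Every node of $U$ is strongly connected to its representative in $G'$. Thus every edge of $H$ corresponds to a path in $G'$, and if the formula holds, then $y$ is reachable from $x$.

Conversely, take a path from $x$ to $y$ in $G'$, and let $u_1,\dots,u_s$ be its inner nodes in $U$, in the order of their occurrence. If $s=0$, then $\Link(x,y)$ holds. Otherwise we have $\Link(x,u_1)$, $\Link(u_s,y)$, and $\Link(u_j,u_{j+1})$ for all $j<s$. So $\rep(u_1),\dots,\rep(u_s)$ is a path in $(O,H)$, and the formula holds with $u=u_1$ and $v=u_s$.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof (of Theorem~\ref{thm:main})]
The initialization computes the hierarchy and the order for $G$. It stores $E_0$, the relations from Lemma~\ref{lem:windows}, the relation $\sim$ and the lists of suspects. All these relations are at most binary, are computable in polynomial time, and are never changed. There are two further binary relations, $R$ and the query relation. Both are initialized with the closure of $G$.

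Let $G'=(V,E)$ be the current graph, and let $F$ be the set of nodes whose outgoing edges in $E$ and in $E_0$ differ. This set is first-order definable, and $G'-F=G-F$. The program maintains the invariant $R=R_F$, which holds initially since $F=\emptyset$.

A modification of an edge $(u,v)$ leaves $F$ unchanged, adds $u$ to it, or removes $u$ from it. A first-order formula can tell which case applies. In the last two cases, Lemma~\ref{lem:update} provides the new value of $R$. The update formula for the query relation is the formula from Lemma~\ref{lem:query}, with the definitions of the new $E$, $F$ and $R$ substituted into it.

The invariant holds after every modification sequence, however large $F$ becomes. The query relation is correct whenever $|F|\le k$, and $k\ge(\log_2n)^c$. Finally, all relations are determined by $G$ and $G'$, so the program is history independent.
\end{proof}

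The proof also has a static consequence. Connectivity after the removal of $t$ nodes is a relation of arity $t+2$, but a single binary structure defines it for all $t$.

\begin{corollary}\label{cor:static}
There are a fixed binary schema $\tau$ and a polynomial-time algorithm that expands every graph $G$ to a $\tau$-structure $G^+$ such that the following holds. For every $t$ there is a first-order formula $\varphi_t(x,y,z_1,\dots,z_t)$ that expresses in $G^+$ that $y$ is reachable from $x$ in $G-\{z_1,\dots,z_t\}$.
\end{corollary}

\begin{proof}
Let $G^+$ be the initial state of the program for $c=1$. Graphs with $\lambda<t$ have bounded size and can be treated directly. For the other graphs let $F=\{z_1,\dots,z_t\}$. At most $t$ applications of Lemma~\ref{lem:update} define $R_F$. Now apply Lemma~\ref{lem:query} to the graph obtained from $G$ by deleting all edges incident to $F$, and require $x,y\notin F$.
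\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that directed Reachability has arity exactly two within polylogarithmic distance of an arbitrary initial graph. The upper bound holds with polynomial-time initialization and without any dependence on the history. Consequently, no argument that fixes an initial graph and then changes the outgoing edges of polylogarithmically many nodes can show that binary relations are insufficient.

The arity for unrestricted modification sequences remains open. The usual way to remove a restriction like ours is to repeat the initialization in the background while an older copy of the program answers queries \cite{DMSVZ19}. Here this would require computing the hierarchy in polylogarithmically many first-order rounds, keeping only binary relations between the rounds. We do not know how to do this for the flow computation in Lemma~\ref{lem:flowcut}. A parallel construction of directed hierarchies in quadratic space therefore seems to be the natural next step towards placing Reachability in binary \DynFO.

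\begin{thebibliography}{99}

\bibitem{BBST24} A.~Bernstein, J.~Blikstad, T.~Saranurak, T.-W.~Tu. Maximum flow by augmenting paths in $n^{2+o(1)}$ time. \emph{FOCS}, 2024.

\bibitem{Bou93} F.~Bourdoncle. Efficient chaotic iteration strategies with widenings. \emph{Formal Methods in Programming and Their Applications}, 1993.

\bibitem{vdBS19} J.~van den Brand, T.~Saranurak. Sensitive distance and reachability oracles for large batch updates. \emph{FOCS}, 2019.

\bibitem{DKMSZ18} S.~Datta, R.~Kulkarni, A.~Mukherjee, T.~Schwentick, T.~Zeume. Reachability is in DynFO. \emph{J. ACM} 65(5), 2018.

\bibitem{DKMTVZ20} S.~Datta, P.~Kumar, A.~Mukherjee, A.~Tawari, N.~Vortmeier, T.~Zeume. Dynamic complexity of reachability: How many changes can we handle? \emph{ICALP}, 2020.

\bibitem{DMSVZ19} S.~Datta, A.~Mukherjee, T.~Schwentick, N.~Vortmeier, T.~Zeume. A strategy for dynamic programs: Start over and muddle through. \emph{Log. Methods Comput. Sci.} 15(2), 2019.

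\bibitem{DS95} G.~Dong, J.~Su. Incremental and decremental evaluation of transitive closure by first-order queries. \emph{Inf. Comput.} 120(1), 1995.

\bibitem{DS97} G.~Dong, J.~Su. Deterministic FOIES are strictly weaker. \emph{Ann. Math. Artif. Intell.} 19, 1997.

\bibitem{DS98} G.~Dong, J.~Su. Arity bounds in first-order incremental evaluation and definition of polynomial time database queries. \emph{J. Comput. Syst. Sci.} 57(3), 1998.

\bibitem{DLM07} A.~Durand, C.~Lautemann, M.~More. A simple proof of the polylog counting ability of first-order logic. \emph{SIGACT News} 38(4), 2007.

\bibitem{HJS26} B.~Haeupler, Y.~Jiang, T.~Saranurak. DAG projections: Reducing distance and flow problems to DAGs. arXiv:2604.04752, 2026.

\bibitem{HSW25} G.~Hoppenworth, T.~Saranurak, B.~Wang. Near-optimal fault-tolerant strong connectivity preservers. \emph{FOCS}, 2025.

\bibitem{Imm99} N.~Immerman. \emph{Descriptive Complexity}. Springer, 1999.

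\bibitem{LR99} T.~Leighton, S.~Rao. Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. \emph{J. ACM} 46(6), 1999.

\bibitem{Lib04} L.~Libkin. \emph{Elements of Finite Model Theory}. Springer, 2004.

\bibitem{LS22} Y.~Long, T.~Saranurak. Near-optimal deterministic vertex-failure connectivity oracles. \emph{FOCS}, 2022.

\bibitem{Nep70} V.~A.~Nepomnja\v{s}\v{c}i\u{\i}. Rudimentary predicates and Turing calculations. \emph{Soviet Math. Dokl.} 11, 1970.

\bibitem{PI97} S.~Patnaik, N.~Immerman. Dyn-FO: A parallel, dynamic complexity class. \emph{J. Comput. Syst. Sci.} 55(2), 1997.

\bibitem{PT07} M.~P\u{a}tra\c{s}cu, M.~Thorup. Planning for fast connectivity updates. \emph{FOCS}, 2007.

\end{thebibliography}

\end{document}
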